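\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\GIT}{\mathrm{GIT}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
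\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\title{K-stability of cubic fourfolds via barycenters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Liu's theorem that K-(semi/poly)stability and GIT (semi/poly)stability agree for cubic fourfolds, and that the two moduli spaces are isomorphic. To see that a K-semistable limit of cubic fourfolds is a cubic, we apply the valuative criterion directly to the limit of the hyperplane system. The tools are Gr\"unbaum's inequality for convex bodies and Kawamata--Viehweg vanishing. No local volume estimate or classification theorem is needed.
\end{abstract}

\maketitle

\section{Introduction}

A Fano manifold carries a K\"ahler--Einstein metric exactly when it is K-polystable \cite{Ber16, CDS15, Tia15}. For a given variety this condition can be hard to verify, and it often pays to treat a whole deformation family at once. This is possible because K-polystable Fano varieties of fixed dimension and volume have a projective moduli space (see \cite{LXZ22, Xu25}). If one member of a family is K-stable, and all K-semistable limits remain in a known parameter space, then the K-moduli space can be compared with a GIT quotient. This \emph{moduli continuity method} was developed for del Pezzo surfaces in \cite{MM93, OSS16}, and was applied to intersections of two quadrics in \cite{SS17} and to cubic threefolds in \cite{LX19}.

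The purpose of this paper is to give a simpler proof of the result for cubic fourfolds, which is due to Y.~Liu.

\begin{thm}[{\cite[Theorem 1.1]{Liu22}}]\label{thm:main}
For every cubic hypersurface in $\bP^5$, K-semistability, K-polystability and K-stability are equivalent to GIT semistability, GIT polystability and GIT stability, respectively. Moreover, the GIT quotient $M^{\GIT}$ of cubic fourfolds is isomorphic to the K-moduli space $M^{\K}$ of K-polystable $\bQ$-Fano varieties that are $\bQ$-Gorenstein smoothable to cubic fourfolds.
\end{thm}

As in \cite{Liu22}, this has the following consequences.

\begin{cor}\label{cor:main}
A cubic fourfold with at worst simple singularities is K-stable, and a smooth one carries a K\"ahler--Einstein metric. The singularities of a GIT semistable cubic fourfold are canonical.
\end{cor}

The difficulty in Theorem \ref{thm:main} is to show that a K-semistable limit $X$ of cubics is a cubic. The hyperplane class specializes to a Weil divisor $L$ on $X$, which might fail to be Cartier. We settle this by the following characterization, in which $X$ is not assumed to be smoothable.

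\begin{thm}\label{thm:cubic}
Let $X$ be a K-semistable $\bQ$-Fano fourfold with a Weil divisor $L$ such that
\[
-K_X\sim 3L,\qquad (L^4)=3,\qquad h^0(X,L)\geq 6.
\]
Then $X$ is isomorphic to a cubic hypersurface in $\bP^5$, with hyperplane class $L$.
\end{thm}

Let us recall the earlier approaches. Spotti and Sun \cite{SS17} reduced the problem for cubics to the ODP Gap Conjecture on local volumes. Liu \cite{Liu22} combines the three-dimensional case of that conjecture \cite{LX19} with the finite degree formula for local volumes, Ambro--Kawamata non-vanishing, linear systems on K3 surfaces, and the classifications of varieties of minimal degree and of del Pezzo varieties. A remark of Zhuang \cite[Remark 4.8]{Liu22} shortens the last part of this argument. Proofs of the ODP Gap Conjecture have since appeared in the preprints \cite{OAI26a, OAI26b}. The four-dimensional one relies on stable degeneration, a Fourier analysis of Hilbert series, and the classification of terminal threefold singularities.

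Cubics of dimension at least five were treated in 2026 by Kong--Shen--Zhao--Zhao \cite{KSZZ26}, Pan--Wu \cite{PW26}, and K.~Liu--H.~Xu \cite[Chapter 2]{LX26}. These works study the image of the rational map given by $|L|$, and together with \cite[Section 4]{Liu22} they are the closest to ours. The proof in \cite{LX26} uses semistability of the tangent sheaf, varieties of minimal degree, and local volumes. We know \cite{KSZZ26, PW26} only through the account in \cite{LX26}. According to it, the first uses varieties of minimal degree and estimates on an index one cover, while the second uses general fibers and mixed intersection numbers, as our Proposition \ref{prop:three} also does.

Our proof makes no study of the singularities of $X$. Six sections of $L$ define a map $X\dashrightarrow W\subset\bP^5$, and K-semistability gives $A_X(E)\geq 3S_L(E)$ for every divisor $E$ over $X$. There are three cases.
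\begin{enumerate}
\item If $\dim W\leq 2$, the blow-up of a general fiber violates this inequality.
\item If $\dim W=3$, vanishing shows that a general fiber is a rational curve which meets the fixed part, on a resolution, in a single point. The divisor through that point violates the inequality.
\item If $\dim W=4$, the moving part accounts for at least two thirds of the volume of $L$. Gr\"unbaum's inequality then forces a general plane section of $W$ to have positive genus. Hence $W$ is a normal cubic, and $X\cong W$ follows.
\end{enumerate}

Several of the techniques have precedents. The description of $S$-invariants by Okounkov bodies is standard (see \cite{BJ20}), and case (1) extends the bound on $\alpha$-invariants in \cite{FO18}. Subvarieties with trivial normal bundle are used to test K-semistability in \cite{LM25}, and thresholds of linear systems on K-semistable varieties are estimated in \cite{Zhu20}. Adjunction on a rational curve meeting a single exceptional divisor also occurs in the treatment of quartic ninefolds in \cite{LX26}. Gr\"unbaum's inequality appears in connection with volumes of toric K\"ahler--Einstein varieties in \cite{BB17}. The passage from Theorem \ref{thm:cubic} to Theorem \ref{thm:main} is that of \cite{OSS16, SS17, LX19}, and we include it in full.

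\section{K-stability and Okounkov bodies}

The ground field is $\bC$. A \emph{$\bQ$-Fano variety} is a normal projective klt variety with ample anticanonical divisor. As usual, K-semistable Fano varieties are understood to be klt; see \cite{Oda13} for the justification.

\subsection{The valuative criterion}

\begin{defn}
Let $X$ be a $\bQ$-Fano fourfold and $L$ an ample $\bQ$-Cartier divisor on it. For a projective resolution $\pi:Y\to X$ and a prime divisor $E\subset Y$, put
\[
A_X(E):=1+\coeff_E(K_Y-\pi^*K_X),\qquad
S_L(E):=\frac{1}{(L^4)}\int_0^\infty\vol(\pi^*L-tE)\,dt.
\]
\end{defn}

Since $S_{3L}=3S_L$, the criterion of Fujita and Li gives the following. It is the only property of K-semistability used for Theorem \ref{thm:cubic}.

\begin{thm}[\cite{Fuj19, Li17}]\label{thm:val}
If $X$ is K-semistable and $-K_X\sim 3L$, then $A_X(E)\geq 3S_L(E)$ for all prime divisors $E$ over $X$.
\end{thm}

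\subsection{Barycenters}

\begin{thm}[Gr\"unbaum \cite{Gru60}]\label{thm:gru}
A closed half-space containing the barycenter of a convex body $\Delta\subset\bR^n$ contains at least the fraction $(\frac{n}{n+1})^n$ of the volume of $\Delta$.
\end{thm}

Keep the notation above and set $N:=\pi^*L$. Choose algebraic local coordinates $u_1,\dots,u_4$ at a point of $Y$ near which $E=\{u_1=0\}$. For an effective divisor $D$, let $\nu(D)\in\bZ_{\geq0}^4$ be the lexicographically smallest exponent in the Taylor series of a local equation. Extend $\nu$ linearly to effective $\bQ$-divisors. The \emph{Okounkov body} of $N$ is
\[
\Delta:=\overline{\{\nu(D)\mid 0\leq D\sim_{\bQ}N\}}\subset\bR^4_{\geq 0}.
\]
We write $\nu_1,\dots,\nu_4$ for the coordinates on $\bR^4$, so that $\nu_1(D)=\coeff_ED$. By \cite[Theorem A and Section 4.1]{LM09}, the Okounkov body of a big $\bQ$-divisor is a convex body, whose Euclidean volume is $1/4!$ times the volume of the divisor. For rational $t$ with $0\leq t<\max_\Delta\nu_1$, the divisor $N-tE$ is big and its body is a translate of $\Delta\cap\{\nu_1\geq t\}$. By continuity and monotonicity of the volume,
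\begin{equation}\label{eq:slice}
\vol(N-tE)=4!\cdot\vol_{\bR^4}(\Delta\cap\{\nu_1\geq t\})\qquad\text{for all }t\geq 0.
\end{equation}

\begin{lem}\label{lem:convex}
Let $b\geq 0$.
\begin{enumerate}
\item $S_L(E)$ is the mean of $\nu_1$ over $\Delta$.
\item If a linear function $\ell$ is non-negative on $\Delta$, its mean is at least $\frac15\max_\Delta\ell$.
\item If $\vol(N-bE)\geq\frac23(L^4)$, then $S_L(E)>b$.
\item If $\vol(N-bE)=(L^4)$, then $b=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Integrating \eqref{eq:slice} gives (1). For $0\leq t\leq 1$, shrink $\Delta$ by the factor $1-t$ towards a maximum point of $\ell$. The result lies in $\Delta\cap\{\ell\geq t\max_\Delta\ell\}$, so (2) follows from $\int_0^1(1-t)^4dt=\frac15$.

In (3), the half-space $\{\nu_1\leq b\}$ contains at most one third of $\Delta$. Since $\frac13<(\frac45)^4$, it misses the barycenter by Theorem \ref{thm:gru}, and we apply (1).

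In (4), the set $\Delta\cap\{\nu_1<b\}$ has measure zero, so it is empty. As $L$ is ample, some effective $D\sim_{\bQ}N$ does not contain $E$. Hence $b=0$.
\end{proof}

\subsection{K-moduli and GIT}

The next two theorems are the general input of the moduli continuity method. We need them only to deduce Theorem \ref{thm:main} from Theorem \ref{thm:cubic}. The first is the work of many authors.

\begin{thm}[see \cite{BX19, BLX22, LXZ22, Xu25}]\label{thm:moduli}
K-semistability is a Zariski open condition in $\bQ$-Gorenstein families of $\bQ$-Fano varieties. The K-semistable $\bQ$-Fano fourfolds of volume $243$ form an Artin stack $\cM$ of finite type, which has a projective good moduli space $M$. The closed points of $\cM$ are the K-polystable varieties. Among them, the K-stable ones are those with finite automorphism group.
\end{thm}

\begin{thm}\label{thm:git}\leavevmode
\begin{enumerate}
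\item \textup{(Paul--Tian; see \cite[Corollary 3.5]{OSS16})} A K-semistable (resp.\ K-polystable) cubic fourfold is GIT semistable (resp.\ GIT polystable).
\item \textup{(\cite{Tia00}, \cite[Corollary 1.4]{Zhu21})} The Fermat cubic fourfold is K-stable.
\end{enumerate}
\end{thm}

\section{The limiting hyperplane system}\label{sec:limit}

We first check that limits of cubics satisfy the numerical hypotheses of Theorem \ref{thm:cubic}. This is the elementary part of \cite[Theorem 3.1]{Liu22}, and we give a direct proof.

\begin{lem}\label{lem:limit}
Let $p:\cX\to B$ be a flat projective family over a smooth pointed curve $0\in B$, with $K_{\cX}$ $\bQ$-Cartier. Suppose that $X:=\cX_0$ is $\bQ$-Fano and that the other fibers are smooth cubic fourfolds. Then $X$ has a Weil divisor $L$ with $-K_X\sim 3L$, $(L^4)=3$ and $h^0(X,L)\geq 6$.
\end{lem}

\begin{proof}
After a finite base change, the generic fiber is a cubic in $\bP^5_{\bC(B)}$. The total space $\cX$ is normal, and it is smooth along the smooth locus $X_{\rm reg}$ of $X$. Let $\cL$ be the closure of a hyperplane section of the generic fiber. All fibers are integral, so $K_{\cX}+3\cL$ is linearly equivalent to a divisor pulled back from $B$. After shrinking $B$, we have $K_{\cX}+3\cL\sim0$, and $X=\dv(t)$ for a function $t$ on $B$.

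Let $L$ be the closure in $X$ of $\cL|_{X_{\rm reg}}$. Adjunction on $X_{\rm reg}$ gives $-K_X\sim3L$. The number $(-K_{\cX_b})^4=243$ is constant in the family, so $(L^4)=3$.

The sheaf $p_*\cO_{\cX}(\cL)$ is torsion free of rank $6$, hence free near $0$. A section vanishing on $X_{\rm reg}$ is divisible by $t$, since $\cX$ is normal. So a local basis restricts to six independent elements of $H^0(X_{\rm reg},L)=H^0(X,L)$.
\end{proof}

Now let $(X,L)$ be as in Theorem \ref{thm:cubic}. The following notation is kept until that theorem is proved. Choose the canonical divisor so that $K_X=-3L$, and choose a six-dimensional subspace $V\subset H^0(X,L)\subset\bC(X)$. Let $W\subset\bP^5$ be the closure of the image of the rational map given by $V$. It lies in no hyperplane, so $1\leq\dim W\leq4$. Take a projective resolution $\pi:Y\to X$ on which the map becomes a morphism $f:Y\to W$, and set
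\[
N:=\pi^*L,\qquad H:=-\min_{0\neq s\in V}\dv_Y(s),\qquad F:=N-H=\sum_E b_EE.
\]
The minimum is taken coefficient by coefficient. Thus $H$ is an integral divisor with $\cO_Y(H)\cong f^*\cO_W(1)$, and $N$ is a nef and big $\bQ$-divisor. The fixed part $F$ is effective, because $\dv_Y(s)+N=\pi^*(\dv_X(s)+L)\geq0$ for $0\neq s\in V$. After further blow-ups, we may assume that the reduced divisor $D:=\Supp F$ has simple normal crossings.

Since $\pi^*K_X=-3H-3F$, we have an equality of divisors
\begin{equation}\label{eq:adjoint}
K_Y+3H=\sum_{E\subset Y}\big(A_X(E)-1-3b_E\big)E.
\end{equation}
The left side is integral. So \emph{the coefficients in \eqref{eq:adjoint} are integers}, although $A_X(E)$ and $b_E$ need not be.

\section{The image of the hyperplane system}

We go through the possible dimensions of $W$ in increasing order.

\begin{prop}\label{prop:low}
We have $\dim W\geq3$.
\end{prop}

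\begin{proof}
Suppose that $k:=\dim W\leq2$. Let $y\in Y$ be a general point and $w:=f(y)$. Then $y\notin D$, the map $\pi$ is an isomorphism near $y$, the variety $W$ is smooth at $w$, and $f$ is smooth along $f^{-1}(w)$. The component $G$ of $f^{-1}(w)$ through $y$ is smooth of codimension $k$.

Choose an affine chart $\bA^5\subset\bP^5$ containing $w$, and identify $V$ with the six-dimensional subspace of $\cO_{W,w}$ formed by the affine-linear functions. For $0\neq g\in V$, the pullback of the hyperplane $\{g=0\}$ plus $F$ is an effective divisor $D_g\sim_{\bQ}N$, with local equation $f^*g$ at $y$.

If $k=1$, some nonzero $g\in V$ vanishes to order at least $5$ at $w$. Lemma \ref{lem:convex}(1),(2) gives $S_L(G)\geq1$. As $A_X(G)=1$, this contradicts Theorem \ref{thm:val}.

Let $k=2$. We claim that there are local coordinates $x_1,x_2$ at $w$, and elements $g_1,g_2\in V$ of multiplicities $p,q$ at $w$, with the following properties: $p+q\geq4$, the monomial $x_1^p$ occurs in $g_1$, and the leading form of $g_2$ is $x_2^q$. Indeed, consider the map $V\to\cO_{W,w}/\fm_w^3$ between six-dimensional spaces. If it is bijective, take $g_i\equiv x_i^2 \bmod \fm_w^3$ in any coordinates. Otherwise take $g_1\neq0$ in the kernel, let $x_1,x_2\in V\cap\fm_w$ be general, and put $g_2:=x_2$.

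Complete $x_1,x_2$ to local coordinates $x_1,\dots,x_4$ at $y$. Let $E$ be the exceptional divisor of the blow-up of $Y$ along $G$, so $A_X(E)=2$. On the blow-up, form the Okounkov body $\Delta$ of the pullback of $N$ using the coordinates
\[
(u_1,u_2,u_3,u_4):=(x_1,\ x_2/x_1,\ x_3,\ x_4).
\]
The divisors defining $\Delta$ are pulled back from $Y$, and $x_1^ix_2^j=u_1^{i+j}u_2^j$. Hence both $\nu_1-\nu_2$ and $\nu_2$ are non-negative on $\Delta$. The divisors $D_{g_1}$ and $D_{g_2}$ give the points $(p,0,0,0)$ and $(q,q,0,0)$ of $\Delta$. Applying Lemma \ref{lem:convex}(2) to each summand of $\nu_1=(\nu_1-\nu_2)+\nu_2$, we get
\[
3S_L(E)\geq 3\cdot\frac{p+q}{5}\geq\frac{12}{5}>2=A_X(E).
\]
This again contradicts Theorem \ref{thm:val}.
\end{proof}

When the fibers are curves, the destabilizing divisor is a component of the fixed part.

\begin{prop}\label{prop:three}
We have $\dim W\neq3$.
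\end{prop}

\begin{proof}
Suppose that $\dim W=3$. Let $H_1,H_2,H_3\subset Y$ be the pullbacks of general hyperplanes, and put $Z:=H_1\cap H_2$. By Bertini's theorems, $H_1$ and $Z$ are smooth and irreducible, and $D$ restricts to a reduced simple normal crossing divisor on each. The restrictions of $N$ are nef and big. We omit restriction signs for divisors on these subvarieties.

The surface $Z$ maps onto a curve, and
\[
H_3\cap Z=C_1\sqcup\dots\sqcup C_d
\]
is a union of general fibers of the Stein factorization of $f|_Z$. The $C_i$ are smooth, numerically equivalent, and of the same genus $g$. Since $W$ is non-degenerate of codimension $2$, we have $d\geq\deg W\geq3$. Put $C:=C_1$. Then $(H\cdot C)=0$ and $(F\cdot C)=(N\cdot C)>0$. Every prime divisor $E\subset Y$ satisfies $(E\cdot C)=\frac1d(E\cdot H^3)\geq0$, so $e:=(D\cdot C)$ is a positive integer.

We first show that $g=0$ and $e=1$. For a small rational $\epsilon>0$ we have $\lceil\epsilon F\rceil=D$. The $\bQ$-divisors
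\[
2H+\epsilon F\ \text{ on }Y,\qquad H+\epsilon F\ \text{ on }H_1,\qquad C+\epsilon F\ \text{ on }Z
\]
are numerically equivalent to $(c-\epsilon)H+\epsilon N$ with $c=2,1,\frac1d$ respectively, so they are nef and big. Kawamata--Viehweg vanishing \cite[Theorem 2.64]{KM98} gives
\[
H^1(Y,K_Y+D+2H)=H^1(H_1,K_{H_1}+D+H)=H^1(Z,K_Z+D+C)=0.
\]
By adjunction, the three restriction maps
\begin{align*}
H^0(Y,K_Y+D+3H)&\to H^0(H_1,K_{H_1}+D+2H)\\
&\to H^0(Z,K_Z+D+H)\to\bigoplus_{i=2}^dH^0(C_i,K_{C_i}+D)
\end{align*}
are therefore surjective. The last space has dimension $(d-1)(g-1+e)$ by Riemann--Roch. On the other hand, $\pi_*F=L-\pi_*H$ is an integral divisor, so
\[
\pi_*(K_Y+D+3H)=\pi_*D-3\pi_*F\leq0.
\]
Thus the first space embeds in $H^0(X,\cO_X)=\bC$. As $d\geq3$, we obtain $g-1+e=0$, that is, $g=0$ and $e=1$.

Consequently exactly one component $E$ of $D$ meets $C$, and $(E\cdot C)=1$. Put $b:=b_E$, so that $(N\cdot C)=b$. A prime divisor $E'\not\subset D$ has coefficient $A_X(E')-1>-1$ in \eqref{eq:adjoint}, and this coefficient is non-negative because it is an integer. Intersecting \eqref{eq:adjoint} with $C$ gives
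\[
-2=\deg K_C=\big((K_Y+3H)\cdot C\big)\geq A_X(E)-1-3b.
\]
Hence $A_X(E)\leq3b-1$.

It remains to bound $S_L(E)$ from below. Since $N$ and $H$ are nef and $N-H$ is effective,
\[
(N^3\cdot H)\geq(N^2\cdot H^2)\geq(N\cdot H^3)=db\geq3b.
\]
For $0\leq t\leq1$ we have $N-tbE\geq N-tF=(1-t)N+tH$, and the last divisor is nef. Therefore
\[
3S_L(E)\geq b\int_0^1\big((1-t)N+tH\big)^4dt=\frac b5\sum_{i=0}^4(N^{4-i}\cdot H^i)\geq\frac{b(3+9b)}{5}.
\]
Together the two bounds give
\[
3S_L(E)-A_X(E)\geq\frac{b(3+9b)}{5}-(3b-1)=\frac{(3b-2)^2+1}{5}>0,
\]
which contradicts Theorem \ref{thm:val}.
\end{proof}

The remaining case is where Gr\"unbaum's inequality enters.

\begin{prop}\label{prop:four}
If $\dim W=4$, then $W$ is a cubic and $(X,\cO_X(L))\cong(W,\cO_W(1))$.
\end{prop}

\begin{proof}
We have $\deg W\geq2$ and $\deg f\cdot\deg W=(H^4)\leq\vol(N)=3$. So $f$ is birational, and $\deg W=(H^4)\in\{2,3\}$. For every prime divisor $E\subset Y$,
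\begin{equation}\label{eq:volume}
3\geq\vol(N-b_EE)\geq\vol(N-F)=(H^4)\geq2.
\end{equation}
Theorem \ref{thm:val} and Lemma \ref{lem:convex}(3) give $A_X(E)\geq3S_L(E)>3b_E$. The coefficients in \eqref{eq:adjoint} are thus integers greater than $-1$, so $K_Y+3H$ is effective.

Let $\Pi\subset\bP^5$ be a general plane. By Bertini's theorems, $W\cap\Pi$ is an integral plane curve of degree at most $3$, and its preimage $\Gamma\subset Y$ is a smooth irreducible curve birational to it. Adjunction gives
\[
2g(\Gamma)-2=\big((K_Y+3H)\cdot H^3\big)\geq0.
\]
Hence $W\cap\Pi$ is a smooth plane cubic. It follows that $W$ is a cubic hypersurface which is regular in codimension one, so $W$ is normal.

Now $(H^4)=3$, so \eqref{eq:volume} and Lemma \ref{lem:convex}(4) show that every $b_E$ vanishes. In other words, $\pi^*L=H$. Both $\pi$ and $f$ are birational morphisms onto normal varieties, and both $L$ and $\cO_W(1)$ are ample. For sufficiently divisible $r$ we therefore have
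\[
X\cong\Proj\bigoplus_{m\geq0}H^0(Y,mrH)\cong W,
\]
compatibly with $\pi$ and $f$. Under this isomorphism $L=\pi_*H$ is the hyperplane class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cubic}]
Propositions \ref{prop:low} and \ref{prop:three} give $\dim W=4$, so Proposition \ref{prop:four} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $P^{\rm ss}\subset|\cO_{\bP^5}(3)|$ be the GIT semistable locus, and let $U$ be the set of K-semistable cubics. Being klt is an open condition. So by Theorems \ref{thm:moduli} and \ref{thm:git}, $U$ is a non-empty invariant open subset of $P^{\rm ss}$.

We first check that $\cU:=[U/\PGL_6]\to\cM$ is an open immersion. Let $\cX\to T$ be a family in $\cM$ whose fiber $X$ over $t\in T$ is a cubic. Since $H^2(X,\cO_X)=H^1(X,\cO_X(1))=0$, the line bundle $\cO_X(1)$ and its sections extend over an \'etale neighborhood of $t$. After shrinking this neighborhood, they embed $\cX$ as a family of cubics. We have $H^1(X,\cO_X)=0$, and $\Pic(X)=\bZ\cdot\cO_X(1)$ by the Grothendieck--Lefschetz theorem. So the line bundle is unique up to a twist from the base, and the embedding is unique up to a unique $\PGL_6$-valued point of the base. This proves the assertion.

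Next, $\cU$ is closed in $\cM$. Indeed, smooth cubics are dense in $\cU$. By choosing a curve in a smooth atlas of $\cM$, we can realize any $X$ in the closure of $\cU$ as the central fiber of a family as in Lemma \ref{lem:limit}. By that lemma and Theorem \ref{thm:cubic}, every K-semistable central fiber of such a family is a cubic.

It follows that the good moduli space of $\cU$ is an open and closed subscheme of $M$, hence projective. By the preceding paragraph, its points are exactly the K-polystable varieties that are $\bQ$-Gorenstein smoothable to cubic fourfolds. So it is $M^{\K}$.

The open inclusion $\cU\subset[P^{\rm ss}/\PGL_6]$ induces a dominant morphism $M^{\K}\to M^{\GIT}$, which is surjective because $M^{\K}$ is projective. Thus every GIT polystable cubic $X'$ has the same image in $M^{\GIT}$ as some K-polystable cubic $X$. By Theorem \ref{thm:git}(1), $X$ is GIT polystable too, so $X$ and $X'$ lie in the same orbit. The closed invariant subset $P^{\rm ss}\setminus U$ of $P^{\rm ss}$ therefore contains no closed orbit, and so it is empty.

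We conclude that $\cU=[P^{\rm ss}/\PGL_6]$. This is the equivalence for semistability, and taking good moduli spaces gives $M^{\K}\cong M^{\GIT}$. In both theories, the polystable objects are the closed points of this stack, and the stable objects are the closed points with finite stabilizer. The other two equivalences follow.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Cubic fourfolds with at worst simple singularities are GIT stable \cite[Theorem 1.1]{Laz09}, hence K-stable by Theorem \ref{thm:main}. In the smooth case, \cite{CDS15, Tia15} provide the metric. A GIT semistable cubic fourfold is klt by Theorem \ref{thm:main}. Its canonical divisor is Cartier, so its discrepancies are integers greater than $-1$.
\end{proof}

\begin{thebibliography}{KSZZ26}

\bibitem[BB17]{BB17} R.~Berman and B.~Berndtsson, \emph{The volume of K\"ahler--Einstein Fano varieties and convex bodies}, J. Reine Angew. Math. \textbf{723} (2017).

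\bibitem[Ber16]{Ber16} R.~Berman, \emph{K-polystability of $\bQ$-Fano varieties admitting K\"ahler--Einstein metrics}, Invent. Math. \textbf{203} (2016).

\bibitem[BJ20]{BJ20} H.~Blum and M.~Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. \textbf{365} (2020).

\bibitem[BLX22]{BLX22} H.~Blum, Y.~Liu and C.~Xu, \emph{Openness of K-semistability for Fano varieties}, Duke Math. J. \textbf{171} (2022).

\bibitem[BX19]{BX19} H.~Blum and C.~Xu, \emph{Uniqueness of K-polystable degenerations of Fano varieties}, Ann. of Math. \textbf{190} (2019).

\bibitem[CDS15]{CDS15} X.~Chen, S.~Donaldson and S.~Sun, \emph{K\"ahler--Einstein metrics on Fano manifolds, I--III}, J. Amer. Math. Soc. \textbf{28} (2015).

\bibitem[FO18]{FO18} K.~Fujita and Y.~Odaka, \emph{On the K-stability of Fano varieties and anticanonical divisors}, Tohoku Math. J. \textbf{70} (2018).

\bibitem[Fuj19]{Fuj19} K.~Fujita, \emph{A valuative criterion for uniform K-stability of $\bQ$-Fano varieties}, J. Reine Angew. Math. \textbf{751} (2019).

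\bibitem[Gr\"u60]{Gru60} B.~Gr\"unbaum, \emph{Partitions of mass-distributions and of convex bodies by hyperplanes}, Pacific J. Math. \textbf{10} (1960).

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[KSZZ26]{KSZZ26} Kong, Shen, Zhao and Zhao, manuscript on the K-stability of cubic hypersurfaces, 2026, as cited in \cite{LX26}.

\bibitem[Laz09]{Laz09} R.~Laza, \emph{The moduli space of cubic fourfolds}, J. Algebraic Geom. \textbf{18} (2009).

\bibitem[Li17]{Li17} C.~Li, \emph{K-semistability is equivariant volume minimization}, Duke Math. J. \textbf{166} (2017).

\bibitem[Liu22]{Liu22} Y.~Liu, \emph{K-stability of cubic fourfolds}, J. Reine Angew. Math. \textbf{786} (2022); arXiv:2007.14320.

\bibitem[LM09]{LM09} R.~Lazarsfeld and M.~Musta\c{t}\u{a}, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009).

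\bibitem[LM25]{LM25} C.~Li and M.~Miao, \emph{On the volume of K-semistable Fano manifolds}, arXiv:2506.17420.

\bibitem[LX19]{LX19} Y.~Liu and C.~Xu, \emph{K-stability of cubic threefolds}, Duke Math. J. \textbf{168} (2019).

\bibitem[LX26]{LX26} K.~Liu and H.~Xu, \emph{K\"ahler--Einstein metrics on quartic hypersurfaces}, arXiv:2611.38927.

\bibitem[LXZ22]{LXZ22} Y.~Liu, C.~Xu and Z.~Zhuang, \emph{Finite generation for valuations computing stability thresholds and applications to K-stability}, Ann. of Math. \textbf{196} (2022).

\bibitem[OAI26a]{OAI26a} OpenAI, \emph{The normalized-volume gap in dimension four}, preprint, 2026, github.com/openai/math.

\bibitem[OAI26b]{OAI26b} OpenAI, \emph{The ordinary-double-point gap in every dimension}, preprint, 2026, github.com/openai/math.

\bibitem[Oda13]{Oda13} Y.~Odaka, \emph{The GIT stability of polarized varieties via discrepancy}, Ann. of Math. \textbf{177} (2013).

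\bibitem[OSS16]{OSS16} Y.~Odaka, C.~Spotti and S.~Sun, \emph{Compact moduli spaces of del Pezzo surfaces and K\"ahler--Einstein metrics}, J. Differential Geom. \textbf{102} (2016).

\bibitem[PW26]{PW26} Pan and Wu, manuscript on the K-stability of cubic hypersurfaces, 2026, as cited in \cite{LX26}.

\bibitem[SS17]{SS17} C.~Spotti and S.~Sun, \emph{Explicit Gromov--Hausdorff compactifications of moduli spaces of K\"ahler--Einstein Fano manifolds}, Pure Appl. Math. Q. \textbf{13} (2017).

\bibitem[Tia00]{Tia00} G.~Tian, \emph{Canonical metrics in K\"ahler geometry}, Birkh\"auser, 2000.

\bibitem[Tia15]{Tia15} G.~Tian, \emph{K-stability and K\"ahler--Einstein metrics}, Comm. Pure Appl. Math. \textbf{68} (2015).

\bibitem[Xu25]{Xu25} C.~Xu, \emph{K-stability of Fano varieties}, Cambridge University Press, 2025.

\bibitem[Zhu20]{Zhu20} Z.~Zhu, \emph{Higher codimensional alpha invariants and characterization of projective spaces}, Internat. J. Math. \textbf{31} (2020).

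\bibitem[Zhua21]{Zhu21} Z.~Zhuang, \emph{Equivariant K-stability and optimal destabilization}, Invent. Math. \textbf{226} (2021).

\end{thebibliography}

\end{document}
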